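\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[A complete system of holomorphic Morse inequalities]
{A Complete System of Holomorphic Morse Inequalities for Symplectic Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hamiltonian circle action on a compact K\"ahler manifold, Braverman bounded the weight multiplicities in the cohomology of an equivariant holomorphic vector bundle by means of the fixed points and one smooth symplectic reduction. We find all relations between the numbers involved. We prove upper bounds which use arbitrarily many reductions, smooth or singular, and we prove lower bounds. In every dimension, each solution of the resulting system of inequalities comes from a vector bundle on a projective toric manifold.

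The proof rests on a barcode which computes all the terms exactly, including the remainder in Braverman's inequalities.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$ with a non-trivial holomorphic Hamiltonian action of the circle $S^1$. Let $\mu$ be the momentum map and $E$ an equivariant holomorphic vector bundle. A weight $k$ gives rise to three families of numbers. The first consists of the multiplicities of $k$ in $H^p(M,\calO(E))$. The second comes from the cohomology of the reduced spaces $M_a=\mu^{-1}(a)/S^1$, and the third from the cohomology of the fixed-point set.

Braverman \cite[Theorem~2.4]{Br} proved Morse-type inequalities which bound the first family by the other two. They use one regular level $a$ at a time, on which the action is assumed to be free. They contain the inequalities of Witten \cite{Wi,MW} and Wu--Zhang \cite{WZ}, and the circle case of those of Tian--Zhang \cite{TZ1}. Braverman also pointed out that one learns more by trying all values of $a$. This raises the question of the best possible estimates.

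We answer it by determining all relations between the three families (Theorem~\ref{T:main}). There is an upper bound for every chain of levels $a_0<\dots<a_{2s}$, with no regularity or freeness assumption, and $s=0$ gives Braverman's theorem. There is also a system of lower bounds. Together with simple conditions at each critical value, these inequalities are \emph{necessary and sufficient} for a collection of numbers to come from some $n$-dimensional $M$ and some $E$. We deduce the best upper bound that can be formed from the regular levels and the fixed points (Theorem~\ref{T:regular}). It can be smaller than all of Braverman's bounds by an arbitrarily large amount.

The work that followed \cite{Br} mainly enlarged the class of groups and spaces. Teleman \cite{Te} treated reductive groups acting on projective varieties, using cohomology with supports in the unstable strata. Wu \cite{Wu} treated torus actions with a filterable Bia\l ynicki-Birula decomposition, and the method was carried over to derived categories in \cite{HL,BFK}. In these approaches a stratification yields one inequality of the same kind as Braverman's. As far as we know, neither the inequalities for general chains nor a converse has been proved before.

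Our proof arranges the cohomology groups of all the reduced spaces into a zigzag of linear maps and decomposes it into intervals. The underlying zigzag of quotients is well known; see \cite{BP} and, in the K\"ahler case, \cite{WY}. The use of intervals is borrowed from level set persistence \cite{CSM}, where closed and open intervals count Betti numbers and half-open ones account for the remainder in the classical Morse inequalities \cite{Bu}. The local computation in Lemma~\ref{L:local} adapts those of \cite[\S2]{Te} and \cite{Wu}. For the converse we realize each interval by a vector bundle, a plan familiar from \cite{ES}.

We consider only the circle. Optimality is meant in the class of all pairs $(M,E)$ of a given dimension, with the contributions of the fixed components on one level added together. On a particular manifold more may be true.

\section{Main results}

This section contains the statements and their first consequences. The proofs are given in Sections \ref{S:bar}--\ref{S:main}.

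\subsection{Weights and the Morse order}
As in \cite{Br}, a vector has \emph{weight} $k$ if $e^{i\theta}$ multiplies it by $e^{-ik\theta}$. We fix $k\in\ZZ$ and denote by a subscript $k$ the part of weight $k$. For a sheaf or a holomorphic bundle $\calG$ put $\bp(\calG)=\sum_p t^p\dim H^p(\calG)$, and call $\calG$ \emph{acyclic} if $\bp(\calG)=0$. The polynomial to be estimated is
$$
 P_M=\sum_p t^p\dim H^p(M,\calO(E))_k .
$$
For $f,g\in\ZZ[t]$ we write $f\preceq g$ if $g-f=(1+t)Q$ for a polynomial $Q$ with non-negative coefficients.

\subsection{Reduced spaces}
The action extends to a holomorphic action of $\CC^*$ on $M$ and $E$. The sign of $\mu$ is such that $\mu(\zeta x)$ is a non-decreasing function of $|\zeta|$. Let $c_1<\dots<c_r$ be the critical values of $\mu$; here $r\ge2$. The positive reals act by the gradient flow of the Morse--Bott function $\mu$. Hence $\zeta x$ tends to fixed points $x_0$ and $x_\infty$ as $\zeta\to0$ and $\zeta\to\infty$. For any $a\in\RR$ the semistable set is
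$$
 X_a=\{x\in M:\ \mu(x_0)\le a\le\mu(x_\infty)\}.
$$
We use two facts from \cite[\S\S1--2]{Sj} and \cite{HeLo}. The second is the holomorphic slice theorem.
\begin{enumerate}
\item[(Q1)] The set $X_a$ is open. There is an invariant holomorphic map $\pi_a$ from $X_a$ onto a compact complex space $M_a$, which identifies $M_a$ with $\mu^{-1}(a)/S^1$ and $\calO_{M_a}$ with the sheaf of invariant holomorphic functions. Each point of $M_a$ has arbitrarily small neighborhoods with Stein preimage.
\item[(Q2)] Each fixed point $x\in\mu^{-1}(a)$ has a neighborhood $\pi_a^{-1}(O)$, with $O$ open, which is $\CC^*$-equivariantly biholomorphic to an invariant neighborhood of $0\in T_xM$.
\end{enumerate}
Let $\calE_a$ be the sheaf on $M_a$ given by $\calE_a(O)=H^0(\pi_a^{-1}(O),\calO(E))_k$, and put
$$
 P_a=\bp(\calE_a).
$$
If $S^1$ acts freely on $\mu^{-1}(a)$, then $\calE_a$ is the sheaf of sections of the bundle $E_a\otimes\mathcal F_a^k$ of \cite{Br}. For a critical value $c$, the symbols $c-$ and $c+$ denote regular values just below and just above $c$.

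\subsection{Fixed-point terms}
Let $F$ be a component of the fixed-point set. Its holomorphic normal bundle is the sum of the subbundles $N_F^+$ and $N_F^-$ of positive and negative weights, of ranks $\nu_F^+$ and $\nu_F^-$. Following \cite{WZ,Br}, set
$$
 K_F^\pm=\Sym\big((N_F^\pm)^*\big)\otimes\Sym(N_F^\mp)\otimes\det N_F^\mp ,
$$
where $\Sym$ is the sum of all symmetric powers. Each weight occurs in $K_F^\pm$ with finite rank. For a critical value $c$ put
$$
 L_c^\pm=\sum_{\mu(F)=c}t^{\nu_F^\mp}\,\bp\big((K_F^\pm\otimes E|_F)_k\big).
$$

\subsection{Upper and lower polynomials}
A \emph{table} on $c_1<\dots<c_r$ is any family of polynomials $P_M$, $P_a$ $(a\in\RR)$, $L^\pm_{c}$ $(c\in\{c_1,\dots,c_r\})$ with non-negative integer coefficients, such that $P_a$ is constant on each interval $(c_i,c_{i+1})$ and zero outside $[c_1,c_r]$. Given a table, put
$$
 \Phi_a=P_a+\sum_{c>a}L_c^-+\sum_{c<a}L_c^+ .
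$$
Braverman's theorem states that $P_M\preceq\Phi_a$ when $S^1$ acts freely on $\mu^{-1}(a)$.

A \emph{chain} is a sequence of real numbers $\ba=(a_0<\dots<a_{2s})$, $s\ge0$. We call $a_j$ an even or an odd point according to the parity of $j$. Define
\begin{equation}\label{E:Phi}
 \Phi_\ba=\sum_{j=0}^{2s}(-1)^j\Phi_{a_j}+(1+t)\sum_{j\text{ odd}}P_{a_j}.
\end{equation}
If all $a_j$ are regular, this simplifies to
\begin{equation}\label{E:Phireg}
 \Phi_\ba=\sum_{j\text{ even}}P_{a_j}+t\sum_{j\text{ odd}}P_{a_j}+\sum_cL_c^{\sigma(c)},
\end{equation}
where $\sigma(c)$ is $+$ if the number of $a_j$ below $c$ is even, and $-$ otherwise.

Let $A\subset\RR$ be a finite union of points and intervals. Divide $A$ into points and open intervals on which $P_a$ is constant. Let $\int_AP$ be the sum of the values on the points minus the sum of the values on the intervals. This Euler integral does not depend on the division. For a finite union $U$ of open intervals define
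$$
 \Psi_U=\int_UP\ -\ t\int_{\RR\setminus U}P .
$$

\begin{Thm}\label{T:main}
\textup{(a)} The polynomials attached to $(M,E,k)$ form a table with the following properties.
\begin{enumerate}
\item[(i)] All $L_c^\pm$ have degree at most $n$. Among them, only $L^-_{c_1}$ and $L^+_{c_r}$ can have a constant term, and only $L^+_{c_1}$ and $L^-_{c_r}$ can have degree $n$.
\item[(ii)] For every critical value $c$ and either sign,
$$
 P_c\preceq P_{c\pm}+L_c^\pm,\qquad tP_{c\pm}\preceq tP_c+L_c^\pm .
$$
\item[(iii)] For every chain $\ba$ and every finite union $U$ of open intervals,
$$
 \Psi_U\ \preceq\ P_M\ \preceq\ \Phi_\ba .
$$
\end{enumerate}

\textup{(b)} Let $n,r\ge2$, or $n=1$ and $r=2$, and let $c_1<\dots<c_r$ be real numbers. There is a projective toric manifold $M$ of dimension $n$, with a circle action which is free off the fixed-point set and whose momentum map has these critical values, such that every table satisfying \textup{(i)--(iii)} is the table of an equivariant vector bundle on $M$.
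\end{Thm}

The restriction on $r$ in (b) is necessary, since $n=1$ forces $M=\PP^1$.

\subsection{Reformulation in terms of barcodes}\label{SS:bars}
A \emph{bar} $I$ is one of the symbols $[c,c']$, $[c,c')$, $(c,c']$ with $c\le c'$, or $(c,c')$ with $c<c'$, together with a \emph{degree} $p\ge0$. Here $c,c'\in\{c_1,\dots,c_r\}$. We use the same letter for the underlying subset of $\RR$. The \emph{empty} bars $[c,c)$ and $(c,c]$ are allowed. A \emph{barcode} is a finite collection of bars, possibly with repetitions.

The table of a barcode is the sum of the contributions of its bars. A bar $I$ of degree $p$ contributes $t^p$ to $P_a$ for each $a\in I$. Its other contributions are listed below, together with a set $\widehat I$ that will be needed shortly.
$$
\begin{array}{c|l|l|c|c}
 I&\text{left end}&\text{right end}&\text{to }P_M&\widehat I\\ \hline
 {[c,c']}&t^p\text{ to }L_c^-&t^p\text{ to }L_{c'}^+&t^p&\emptyset\\
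 (c,c')&t^{p+1}\text{ to }L_c^+&t^{p+1}\text{ to }L_{c'}^-&t^{p+1}&(c,c')\\
 {[c,c')}&t^p\text{ to }L_c^-&t^{p+1}\text{ to }L_{c'}^-&0&(-\infty,c')\\
 (c,c']&t^{p+1}\text{ to }L_c^+&t^p\text{ to }L_{c'}^+&0&(c,\infty)
\end{array}
$$

Call an end of a bar \emph{inner} unless it is a left end at $c_1$ or a right end at $c_r$. A bar of degree $p$ is \emph{$n$-admissible} if $p\le n-1$, if $p\ge1$ whenever it has a closed inner end, and if $p\le n-2$ whenever it has an open inner end. By the list, a barcode consists of $n$-admissible bars if and only if its table satisfies (i). (Under (i), a bar of degree $\ge n$ would have to be closed, with left end $c_r$ and right end $c_1$, which is impossible.)

\begin{Thm}\label{T:bar}
\textup{(a)} The polynomials attached to $(M,E,k)$ form the table of a canonically defined $n$-admissible barcode $\calB_k(M,E)$.

\textup{(b)} The manifold $M$ in Theorem~\ref{T:main}\textup{(b)} can be chosen so that every $n$-admissible barcode equals $\calB_k(M,E)$ for some $E$.
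\end{Thm}

\subsection{Braverman's inequalities}
Checking the four kinds of bars, we find that for the table of any barcode and any $a\in\RR$
\begin{equation}\label{E:Q}
 \Phi_a=P_M+(1+t)Q_a,\qquad Q_a=\sum_{I:\ a\in\widehat I}t^{\deg I}.
\end{equation}
This is an exact formula for the remainder in \cite{Br}. For instance, if all fixed-point terms in $\Phi_a$ vanish, then no $\widehat I$ contains $a$, and $P_M=P_a$. This recovers the known fact that quantization commutes with reduction in each degree \cite{Te,Zh}.

To see what is gained by long chains, let $n=3$. Take $2s$ disjoint bars of degree $1$ with distinct endpoints, which from left to right are alternately of the forms $(c,c']$ and $[c,c')$. They are $3$-admissible, so they come from a bundle on a toric threefold. Group them into $s$ consecutive pairs. The two sets $\widehat I$ of a pair cover $\RR$, so $\Phi_a\succeq s(t+t^2)$ for \emph{every} $a$. Now place the even points of a chain before, between and after the pairs, and an odd point between the two bars of each pair. Then \eqref{E:Phireg} gives $\Phi_\ba=0$. Thus Theorem~\ref{T:main} proves $P_M=0$, while each inequality of \cite{Br} allows multiplicity $s$ in degrees $1$ and $2$.

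Since \cite{Br} uses no singular levels, one may ask for the best bound that avoids them. Let $\Phi_*$ be the greatest lower bound, for the order $\preceq$, of the polynomials \eqref{E:Phireg} over all chains of regular values. In other words, $\Phi_*/(1+t)$ is the coefficientwise minimum of the power series $\Phi_\ba/(1+t)$.

\begin{Thm}\label{T:regular}
We have $P_M\preceq\Phi_*$. Moreover, there is a pair $(M',E')$ with the same dimension, critical values and $L_c^\pm$ as $(M,E)$, and with the same $P_a$ for all regular $a$, such that $P_{M'}=\Phi_*$.
\end{Thm}

Thus this bound is attained in all degrees at once.

\subsection{Several weights}
If the dimension is not restricted, there are no further relations between finitely many different weights.

\begin{Prop}\label{P:weights}
For each $k$ in a finite set of integers, let $\calB_k$ be a barcode on $c_1<\dots<c_r$ with no closed inner end in degree $0$. Then there is one pair $(M,E)$ such that $\calB_k(M,E)=\calB_k$ for all these $k$.
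\end{Prop}

\subsection{The relative index theorem}
Let $a<b$ be regular values. Condition (ii) gives $tP_{c+}\preceq tP_{c-}+tL_c^-+L_c^+$, and therefore
$$
 tP_b\ \preceq\ tP_a+\sum_{a<c<b}\big(tL_c^-+L_c^+\big).
$$
At $t=-1$ this is the Tian--Zhang relative index theorem \cite{TZ2}, in the form derived in \cite{Br}. So that theorem, too, comes from inequalities between individual cohomology groups.

\section{Proof of Theorem \ref{T:bar}(a)}\label{S:bar}

For an $S^1$-invariant open set $X\subset M$, let $A(X)$ be the complex of smooth $E$-valued $(0,*)$-forms of weight $k$ on $X$. Averaging over $S^1$ shows that it is a direct summand of the Dolbeault complex. Hence $A(X)$ has no higher cohomology if $X$ is Stein, and the Poincar\'e polynomial of $A(M)$ is $P_M$. By (Q1), $O\mapsto A(\pi_a^{-1}(O))$ is a fine resolution of $\calE_a$. Therefore
$$
 H^p(M_a,\calE_a)=H^p_a,\qquad\text{where }H^p_a:=H^p(A(X_a)).
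$$

The set $X_a$ is constant between critical values and empty for $a\notin[c_1,c_r]$. For a critical value $c$ we have $X_{c\pm}\subset X_c$. Let $R_c^\pm$ be the cone of the restriction $A(X_c)\to A(X_{c\pm})$, shifted so that there is an exact sequence
\begin{equation}\label{E:les}
 \dots\to H^p(R_c^\pm)\to H^p_c\to H^p_{c\pm}\to H^{p+1}(R_c^\pm)\to\dots
\end{equation}

\begin{Lem}\label{L:local}
The cohomology of $R_c^\pm$ is finite dimensional, and its Poincar\'e polynomial $\widetilde L_c^\pm$ satisfies $\widetilde L_c^\pm\preceq L_c^\pm$.
\end{Lem}

\begin{proof}
We treat the sign $+$; the other case follows by reversing the action. Write $\pi=\pi_c$ and
$$
 Z=X_c\setminus X_{c+}=\{x:\ \mu(x_\infty)=c\}.
$$
The shifted cones of $A(\pi^{-1}(O))\to A(\pi^{-1}(O)\setminus Z)$ form a complex $\calR$ of fine sheaves on $M_c$, whose global sections are $R_c^+$. The map $\pi$ embeds the fixed components $F\subset\mu^{-1}(c)$ in $M_c$ as disjoint closed sets. Since $\pi(x)=\pi(x_\infty)$ for $x\in Z$, the complex $\calR$ is exact outside them.

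\emph{Step 1: a local model.} Let $x\in F$ and $\nu=\nu_F^-$. By (Q2) there are coordinates $y,z,w$ along $F$, $N_F^-$, $N_F^+$, in which $\zeta$ fixes $y$ and multiplies $z_j$ by $\zeta^{l_j}$ and $w_i$ by $\zeta^{-m_i}$, with $l_j,m_i>0$. Put
$$
 U_\eps=\{|y_h|<\eps,\ |z_j^{m_i}w_i^{l_j}|<\eps\ \text{ for all }h,i,j\}\subset T_xM .
$$
This is a Stein complete Reinhardt domain. Given a ball about $0$, every orbit in $U_\eps$ meets it once $\eps$ is small. So every $\CC^*$-invariant neighborhood of $x$ contains some $U_\eps$. As $U_\eps$ is defined by invariant holomorphic functions, $U_\eps=\pi^{-1}(O_\eps)$ for small $\eps$, and the $O_\eps$ form a basis of neighborhoods of $\pi(x)$. A point of $U_\eps$ lies in $Z$ exactly when its limit as $\zeta\to\infty$ lies in $U_\eps$. Thus $Z\cap U_\eps=\{z=0\}$.

Extend a basis of weight vectors of $E_x$ to holomorphic sections over $U_\eps$, and average them so that they keep their weights. They form a frame on a $\CC^*$-invariant neighborhood of $x$, and hence on $U_\eps$ after decreasing $\eps$.

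\emph{Step 2: the cohomology sheaves.} For $J\subset\{1,\dots,\nu\}$ let $U^J\subset U_\eps$ be the Stein open set where $z_j\ne0$ for all $j\in J$. The cohomology of $\calR(O_\eps)$ is computed by the augmented \v Cech complex with terms $\bigoplus_{|J|=q}H^0(U^J,\calO(E))_k$. Expand sections in Laurent series, and sort the monomials by the set $J'\subset J$ of those $j$ for which $z_j$ has a negative exponent. The part belonging to $J'$ converges on $U^{J'}$.

The complex thus splits into summands indexed by $J'$. Each summand is a fixed vector space tensored with the augmented cochain complex of the simplex on the complement of $J'$. It is exact unless $J'=\{1,\dots,\nu\}$. So the cohomology lies in degree $\nu$ and consists of the sums of terms of weight $k$ of the form
\begin{equation}\label{E:tail}
 f(y)\,w^{u}z^{-v}e,\qquad u_i\ge0,\quad v_j\ge1,
\end{equation}
where $f$ is holomorphic and $e$ belongs to the frame. All the functions $w_i$ and $z_j^{-1}$ have negative weight, so only finitely many $(u,v)$ occur.

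Consequently $\calR$ has a single cohomology sheaf $\calG_F$ along $F$, in degree $\nu_F^-$. Since the sets $F$ are disjoint,
$$
 H^p(R_c^+)=\bigoplus_FH^{p-\nu_F^-}(F,\calG_F).
$$

\emph{Step 3: a filtration.} The expressions \eqref{E:tail} are sections of the local cohomology sheaf $\calH^\nu_Z(\calO(E))$ along the submanifold $Z$. Let $\calH_j$ be its subsheaf annihilated by the $(j+1)$-st power of the ideal of $Z$. It is spanned by the terms with $|v|\le\nu+j$, and there is the standard canonical isomorphism
$$
 \calH_j/\calH_{j-1}\cong\calO\big(\Sym^jN_Z\otimes\det N_Z\otimes E|_Z\big),
$$
where $N_Z$ is the normal bundle of $Z$. Filter $\calG_F$ by the $\calH_j$, and then filter each quotient by the order of vanishing along $F\subset Z$, which is $|u|$ in \eqref{E:tail}. Both steps are independent of the coordinates.

Now $N_Z|_F=N_F^-$, and the normal bundle of $F$ in $Z$ is $N_F^+$. By \eqref{E:tail}, the filtration is finite and its quotients are the sheaves of sections of
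$$
 \big(\Sym^i(N_F^+)^*\otimes\Sym^jN_F^-\otimes\det N_F^-\otimes E|_F\big)_k .
$$
The sum of these bundles is $(K_F^+\otimes E|_F)_k$. The long exact sequences of the filtration give $\bp(\calG_F)\preceq\bp((K_F^+\otimes E|_F)_k)$, and the lemma follows.
\end{proof}

Starting from $X_{c_1-}=\emptyset$ and using \eqref{E:les} repeatedly, we see that all $H^p_a$ are finite dimensional.

\subsection{The Mayer--Vietoris sequence}
Fix regular values $b_i$ with $b_0<c_1<b_1<\dots<c_r<b_r$. We claim that
\begin{equation}\label{E:MV}
 0\to A(M)\to\bigoplus_{i=1}^rA(X_{c_i})\xrightarrow{\ D\ }\bigoplus_{i=1}^{r-1}A(X_{b_i})\to0
\end{equation}
is exact, where $(D\eta)_i=\eta_i-\eta_{i+1}$. For each $x\in M$, the indices $i$ with $x\in X_{c_i}$ form a non-empty string of consecutive integers, and $X_{c_i}\cap X_{c_{i+1}}=X_{b_i}$. This gives exactness at the first two terms.

The open sets $X'=\bigcup_{j\le i}X_{c_j}$ and $X''=\bigcup_{j>i}X_{c_j}$ cover $M$ and intersect in $X_{b_i}$. By an invariant partition of unity, any $\eta\in A(X_{b_i})$ equals $\eta'-\eta''$ with $\eta'\in A(X')$ and $\eta''\in A(X'')$. Then $D(\eta',\dots,\eta',\eta'',\dots,\eta'')$ has $\eta$ in the $i$-th place and $0$ elsewhere. So $D$ is onto.

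\subsection{The barcode}
For each $p$ the restriction maps form a zigzag
\begin{equation}\label{E:zigzag}
 0=H^p_{b_0}\leftarrow H^p_{c_1}\to H^p_{b_1}\leftarrow H^p_{c_2}\to\dots\leftarrow H^p_{c_r}\to H^p_{b_r}=0 .
\end{equation}
By Gabriel's theorem \cite{Ga}, a zigzag of finite dimensional spaces is a direct sum of zigzags which consist of copies of $\CC$ on a string of consecutive places, joined by identity maps, and of zeros elsewhere. The strings and their multiplicities are unique. Let the place $c_i$ stand for the point $c_i$ and the place $b_i$ for the interval $(c_i,c_{i+1})$. Each string then becomes a non-empty bar of degree $p$. These bars give the correct $P_a$ for every $a$.

On the summand of a bar, the map induced by $D$ is onto with kernel $\CC$ if the bar is closed, injective with cokernel $\CC$ if it is open, and bijective otherwise. By the long exact sequence of \eqref{E:MV}, the bars give the correct $P_M$.

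On the same summand, $H^p_c\to H^p_{c+}$ has a kernel exactly when the bar has a closed right end at $c$, and a cokernel exactly when it has an open left end at $c$. By \eqref{E:les}, the total contribution of our bars to $L_c^+$ is therefore $\widetilde L_c^+$. In the same way, their contribution to $L_c^-$ is $\widetilde L_c^-$. By Lemma~\ref{L:local},
$$
 L_c^\pm-\widetilde L_c^\pm=(1+t)\sum_pe^\pm_{c,p}\,t^p,\qquad e^\pm_{c,p}\ge0 .
$$
Add $e^+_{c,p}$ empty bars $(c,c]$ and $e^-_{c,p}$ empty bars $[c,c)$ of degree $p$. The resulting barcode $\calB_k(M,E)$ has the required table. It is determined by the zigzags \eqref{E:zigzag} and the $L_c^\pm$, and it is additive under direct sums of bundles.

Finally, the term of $F$ in $L_c^\pm$ involves only degrees from $\nu_F^\mp$ to $n-\nu_F^\pm$. If $\nu_F^+=0$, then $\mu$ has a local minimum along $F$, and if $\nu_F^-=0$, it has a local maximum. Local extrema of $\mu$ are global \cite{At}. This proves (i), so the barcode is $n$-admissible. \qed

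\section{Proofs of Theorem \ref{T:bar}(b) and Proposition \ref{P:weights}}\label{S:real}

After twisting by a character we may take $k=0$. By additivity it is enough to realize each admissible bar on one fixed manifold.

\subsection{The manifold}
Let $m=n-1$. For a large constant $C$, let $\Delta$ be the polytope of points $(x,s)\in\RR^m\times[c_1,c_r]$ with
$$
 x_j\ge0,\qquad \sum_jx_j\le C-\sum_{i=1}^{r-1}\max(s-c_i,0).
$$
Its inner normals are $e_1,\dots,e_m$, $\pm e_n$ and $v_i=-(e_1+\dots+e_m)-ie_n$, $1\le i\le r-1$. Since $v_{i-1}-v_i=e_n$, the normals at each vertex form a basis of $\ZZ^n$. Let $M$ be the projective toric K\"ahler manifold with momentum polytope $\Delta$ \cite{De}, and let $\mu=s$. Denote by $D_0,D_1,\dots,D_{r-1},D_r$ the divisors with normals $e_n,v_1,\dots,v_{r-1},-e_n$. (For $n=1$, $r=2$ we take $M=\PP^1$ and $D_1=\emptyset$.)

The lattice projection along $e_n$ defines an invariant morphism $\varpi:M\to\PP^m$ with $\varpi^*\Pi=D_1+\dots+D_{r-1}$ for a hyperplane $\Pi$. Over the complement of $\Pi$ it is a trivial $\PP^1$-bundle, and the circle rotates the fibers. Over a point of $\Pi$ the fiber is a chain of $r-1$ lines. The $i$-th line lies in $D_i$, and $\mu$ maps it onto $[c_i,c_{i+1}]$. The fixed components are $F_1=D_0$ and $F_r=D_r$, both isomorphic to $\PP^m$, and $F_i=D_{i-1}\cap D_i\cong\Pi$ for $1<i<r$. We have $\mu(F_i)=c_i$.

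The toric charts describe $\varpi:X_a\to\PP^m$ for $a\in[c_1,c_r]$. For regular $a$ it is a principal $\CC^*$-bundle. For $a=c_1$ or $c_r$ it is a line bundle with zero section $F_1$ or $F_r$. For $a=c_i$, $1<i<r$, it is a principal bundle away from $\Pi$, and near $\Pi$ it is the map $(y,z,w)\mapsto(y,zw)$, where
$$
 \zeta\cdot(y,z,w)=(y,\zeta z,\zeta^{-1}w),\qquad D_{i-1}=\{z=0\},\quad D_i=\{w=0\}.
$$
So the action is free off the fixed-point set, $M_a=\PP^m$ and $\pi_a=\varpi$.

\subsection{Twisted pull-backs}
Let $G$ be a vector bundle on $\PP^m$, and write $G(j)=G\otimes\calO(j\Pi)$. Consider
$$
 E=\varpi^*G\otimes\Lambda,\qquad \Lambda=\calO(d_0D_0+\dots+d_rD_r),
$$
where the circle acts on sections of $\Lambda$ as on meromorphic functions. The charts show that $\calE_a=G(d_i)$ for $c_i<a<c_{i+1}$, and that $\calE_{c_i}=G(\min(d_{i-1},d_i))$ for $1<i<r$. The restriction maps are the natural inclusions.

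On $F_i$, $1<i<r$, the line bundles $N^-=\calO(D_{i-1})|_{F_i}$ and $N^+=\calO(D_i)|_{F_i}$ have weights $-1$ and $1$, and their product is $\calO_\Pi(1)$. The bundle $K^+_{F_i}\otimes\Lambda|_{F_i}$ is the sum of $(N^+)^{d_i-u}\otimes(N^-)^{d_{i-1}+v}$ over $u\ge0$, $v\ge1$. A summand has weight $0$ when its two exponents agree. This and the analogous computation for $K^-_{F_i}$ give
\begin{equation}\label{E:inner}
 L^+_{c_i}=t\sum_{d_{i-1}<j\le d_i}\bp\big(G(j)|_\Pi\big),\qquad
 L^-_{c_i}=t\sum_{d_i<j\le d_{i-1}}\bp\big(G(j)|_\Pi\big).
\end{equation}
On $F_1$ we have $N^+=0$ and $\Lambda|_{F_1}=\calO(d_1)\otimes(N^-)^{d_0}$. Hence
\begin{equation}\label{E:outer}
 \big(\calE_{c_1},\,L^-_{c_1},\,L^+_{c_1}\big)=
 \begin{cases}
 \big(G(d_1),\ \bp(G(d_1)),\ 0\big),&d_0\ge0,\\
 \big(0,\ 0,\ t\,\bp(G(d_1))\big),&d_0<0 .
 \end{cases}
\end{equation}
The same holds at $c_r$, with $d_r,d_{r-1}$ in place of $d_0,d_1$ and with $L^+$ and $L^-$ interchanged.

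Let $\Omega^p$ be the bundle of holomorphic $p$-forms on $\PP^m$, $0\le p\le m$. By Bott's formula \cite{Bo}, $\bp(\Omega^p)=t^p$, the bundle $\Omega^p(1)$ is acyclic for $p\ge1$, and $\Omega^p(-1)$ is acyclic for $p\le m-1$. The restriction sequence of $\Pi$ then gives
\begin{equation}\label{E:Bott}
 \bp\big(\Omega^p(1)|_\Pi\big)=t^{p-1}\quad(p\ge1),\qquad
 \bp\big(\Omega^p|_\Pi\big)=t^p\quad(p\le m-1).
\end{equation}
These two ranges of $p$ are exactly the ones allowed for closed and for open inner ends.

\subsection{Bars of positive length and interior empty bars}
Let $I$ be an admissible bar of degree $p$ with ends $c_i\le c_j$. Suppose that $i<j$, or that $I$ is empty and $1<i=j<r$. Take $G=\Omega^p$ and $d_l=0$ for $i\le l<j$. For $l<i$ put $d_l=1$ if the left end is closed and $d_l=-1$ if it is open. For $l\ge j$ do the same with the right end.

Then $\calE_a=\Omega^p$ for $a\in I$, with identity maps between these sheaves. For $a\notin I$ the sheaf $\calE_a$ is acyclic, by admissibility. So the zigzags \eqref{E:zigzag} give the single bar $I$ if $I$ is non-empty, and nothing otherwise. By \eqref{E:inner}--\eqref{E:Bott}, the $L_c^\pm$ consist exactly of the contributions of the two ends of $I$ listed in Section~\ref{SS:bars}. Hence $\calB_0(M,E)=\{I\}$.

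\subsection{The remaining bars}
For $1\le p\le m$ the Euler sequence gives
$$
 0\to\Omega^p\to V\to\Omega^{p-1}\to0,\qquad V=\calO(-p)^{\oplus\binom{m+1}{p}},
$$
and $V$ is acyclic. Let $\Lambda'\subset\Lambda$ be two line bundles of the above form. Let $E$ be the preimage of $\varpi^*\Omega^{p-1}\otimes\Lambda'$ in the sheaf $\varpi^*V\otimes\Lambda$. It is an equivariant vector bundle, because it is an extension
\begin{equation}\label{E:ext}
 0\to\varpi^*\Omega^p\otimes\Lambda\to E\to\varpi^*\Omega^{p-1}\otimes\Lambda'\to0 .
\end{equation}
The functors $E\mapsto\calE_a$ and $E\mapsto(K_F^\pm\otimes E|_F)_0$ are exact. Away from the divisors of $\Lambda$ and $\Lambda'$ we have $E=\varpi^*V$, and all $P_a$ and $L_c^\pm$ of $\varpi^*V$ vanish.

For $1<i<r$ take $\Lambda=\calO(D_i+\dots+D_{r-1})$ and $\Lambda'=\Lambda^{-1}$. Levels below $c_i$ contribute nothing, since $E=\varpi^*V$ on their semistable sets. Levels above $c_i$ contribute nothing, since this holds for both outer terms of \eqref{E:ext}. The sheaf $\calE_{c_i}$ is an extension of $\Omega^{p-1}(-1)$ by $\Omega^p$, so $P_{c_i}=t^p$. By \eqref{E:inner} and \eqref{E:Bott}, the subbundle in \eqref{E:ext} has $(L^-_{c_i},L^+_{c_i})=(0,t^p)$ and the quotient has $(t^p,0)$. So $E$ realizes the bar $[c_i,c_i]$ of degree $p$.

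Next take $\Lambda=\calO(dD_0)$ and $\Lambda'=\calO((d-1)D_0)$. Only the level $c_1$ can contribute. The sequence \eqref{E:ext} splits on $F_1$, because its outer terms have different weights there. From \eqref{E:outer} we obtain:
$$
\begin{array}{c|c|c|c|l}
 d&\calE_{c_1}&L^-_{c_1}&L^+_{c_1}&\text{barcode}\\ \hline
 1&V&t^{p-1}+t^p&0&[c_1,c_1)\text{ of degree }p-1\\
 0&\Omega^p&t^p&t^p&[c_1,c_1]\text{ of degree }p\\
 -1&0&0&t^p+t^{p+1}&(c_1,c_1]\text{ of degree }p
\end{array}
$$
The bars with both ends at $c_r$ are obtained in the same way from $D_r$. As $p$ runs from $1$ to $m$, we get all the remaining admissible bars. This proves Theorem~\ref{T:bar}(b). \qed

\subsection{Proof of Proposition \ref{P:weights}}
Choose $n\ge2$ so that all the given barcodes are $n$-admissible, and choose $l\ge1$ not less than the distance between any two of the given weights. Let $M$ be as above, and let $E$ realize one of the barcodes at weight $0$. Let $T$ be the principal $\CC^*$-bundle of $\calO(1,-1)$ on $Y=\PP^l\times\PP^l$, and put
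$$
 \widetilde M=T\times_{\CC^*}M,\qquad\widetilde E=T\times_{\CC^*}E .
$$
The manifold $\widetilde M$ is toric. It has a momentum polytope whose fiber over $(x,s)\in\Delta$ is the product of two standard $l$-simplices of sizes $C+s$ and $C-s$. So the fiberwise circle action has critical values $c_1,\dots,c_r$.

The reduced spaces and fixed components of $\widetilde M$ are the products of $Y$ with those of $M$. At weight $j$, the sheaves defining the zigzags and the $L_c^\pm$ are exterior products of those for $(M,E)$ with $\calO(j,-j)$ or its dual. The cohomology of this line bundle is $\CC$ in degree $0$ for $j=0$, and it vanishes for $0<|j|\le l$. By the K\"unneth formula, $\calB_0(\widetilde M,\widetilde E)=\calB_0(M,E)$, and $\calB_j(\widetilde M,\widetilde E)$ has no bars for $0<|j|\le l$. Do this for each $\calB_k$, twist by the character of weight $k$, and take the direct sum. \qed

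\section{Proofs of Theorems \ref{T:main} and \ref{T:regular}}\label{S:main}

By Theorem~\ref{T:bar}, Theorem~\ref{T:main} amounts to the statement that a table comes from a barcode if and only if it satisfies (ii) and (iii).

\subsection{Necessity}\label{SS:nec}
Given a barcode, let $\alpha_c,\beta_c,\gamma_c,\delta_c$ be the sums of $t^{\deg I}$ over the bars which have at $c$, respectively, a closed left, an open left, a closed right and an open right end. Then
\begin{equation}\label{E:ends}
\begin{aligned}
 L_c^-&=\alpha_c+t\delta_c,&\qquad P_c-P_{c-}&=\alpha_c-\delta_c,\\
 L_c^+&=\gamma_c+t\beta_c,& P_c-P_{c+}&=\gamma_c-\beta_c .
\end{aligned}
\end{equation}
These equations are equivalent to
\begin{equation}\label{E:ends2}
\begin{aligned}
 (1+t)\delta_c&=L_c^-+P_{c-}-P_c,&\quad(1+t)\alpha_c&=L_c^-+tP_c-tP_{c-},\\
 (1+t)\beta_c&=L_c^++P_{c+}-P_c,&(1+t)\gamma_c&=L_c^++tP_c-tP_{c+},
\end{aligned}
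\end{equation}
which proves (ii).

By \eqref{E:Phi} and \eqref{E:Q},
\begin{equation}\label{E:upper}
 \frac{\Phi_\ba-P_M}{1+t}=\sum_j(-1)^jQ_{a_j}+\sum_{j\text{ odd}}P_{a_j}=\sum_Iu(I)\,t^{\deg I},
\end{equation}
where $u(I)$ is the following non-negative integer:
\begin{itemize}
\item for closed $I$, the number of odd points in $I$;
\item for open $I$, the number of even points in $I$;
\item for $I=[c,c')$, the number of odd points in $I$, plus $1$ if the number of $a_j<c'$ is odd;
\item for $I=(c,c']$, the number of odd points in $I$, plus $1$ if the number of $a_j\le c$ is even.
\end{itemize}

Let $\chi$ be the additive function equal to $1$, $0$, $-1$ on non-empty bounded closed, half-open and open intervals. A bar contributes $\chi(I\cap A)\,t^{\deg I}$ to $\int_AP$. Since $P_M-\Psi_U=P_M+t\int_\RR P-(1+t)\int_UP$, we get
\begin{equation}\label{E:lower}
 \frac{P_M-\Psi_U}{1+t}=\sum_Iv(I)\,t^{\deg I},
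\end{equation}
where $v(I)=1-\chi(I\cap U)$ for closed $I$ and $v(I)=-\chi(I\cap U)$ otherwise. A component of $I\cap U$ is open in $I$, so it can be a closed interval only if it is all of $I$. Thus $v(I)\ge0$. This proves (iii) and Theorem~\ref{T:main}(a).

\subsection{Words and pairings}
Now take a table satisfying (ii). Then \eqref{E:ends2} defines polynomials $\alpha_c,\beta_c,\gamma_c,\delta_c$ with non-negative integer coefficients, and \eqref{E:ends} holds. Fix $p$, and denote their coefficients of $t^p$ by a superscript $p$.

We form a word $w_p$ in four kinds of brackets, with marks between them. Begin with the mark $b_0$. Then, for $c=c_i$ and $i=1,\dots,r$, write
$$
 \underbrace{[\ \cdots\ [}_{\alpha_c^p}\ \ \underbrace{)\ \cdots\ )}_{\delta_c^p}\quad\text{mark }c_i\quad
 \underbrace{(\ \cdots\ (}_{\beta_c^p}\ \ \underbrace{]\ \cdots\ ]}_{\gamma_c^p}\quad\text{mark }b_i .
$$
By \eqref{E:ends}, the excess of left over right brackets before a mark $a$ is the coefficient of $t^p$ in $P_a$. Every block of right brackets ends at a mark. Hence the word is \emph{balanced}: the excess is non-negative on each initial segment and zero on the whole word.

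A \emph{pairing} is a bijection which assigns to each right bracket an earlier left bracket; the pairs need not be nested. Each pair is a bar of degree $p$, and this bar contains the mark $a$ exactly when its two brackets lie on different sides of that mark. By \eqref{E:ends}, any choice of pairings of all the $w_p$ gives a barcode with the prescribed $P_a$ and $L_c^\pm$. Only $P_M$ depends on the choice.

\begin{Lem}\label{L:greedy}
Let the brackets of a balanced word be painted in two colors. Call a pair \emph{mixed} if its brackets have different colors. There are a pairing and a cutting of the word into consecutive pieces of alternating colors with the following properties.
\begin{enumerate}
\item[(1)] Each mixed pair lies in one piece, which has the color of the right bracket of the pair.
\item[(2)] A piece which ends at a cut ends with a right bracket of its own color, and the next letter, if any, is not a right bracket of this color. Each pair crossing the cut has both brackets of the other color.
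\end{enumerate}
\end{Lem}

\begin{proof}
Read the word from the left. Pair each right bracket with an unused earlier left bracket, of the same color if possible. List the right brackets of the mixed pairs in order, and divide the list into maximal runs of one color. Cut the word after the last bracket of each run, and give the piece ending there the color of the run. The final piece, possibly empty, is colored so that the colors alternate.

Consider a cut after a run of color $i$. At this moment no unused left bracket of color $i$ is available. So the next letter is not a right bracket of color $i$, since it would prolong the run. Also, all pairs crossing the cut have left brackets of the other color $i'$. The next mixed pair, if there is one, has a right bracket of color $i'$. It is therefore formed only after all these left brackets have been used. Hence the pairs crossing the cut are not mixed. This proves (2), and (1) follows.
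\end{proof}

\begin{Lem}\label{L:tight}
\textup{(a)} There are a pairing of $w_p$ and a chain, whose odd points are regular, such that $u(I)=0$ for all bars of the pairing.

\textup{(b)} There are a pairing of $w_p$ and a set $U$ such that $v(I)=0$ for all bars of the pairing.
\end{Lem}

\begin{proof}
We apply Lemma~\ref{L:greedy} to two colorings, in each of which the two kinds of right brackets have different colors. By (2), every cut is at the end of a block. We place it at the mark following this block. This mark is some $c_i$ for round brackets and some $b_i$ for square ones.

(a) Let the colors be ``round'' and ``square''. The mixed pairs are the half-open bars. Take the cuts after round pieces as even points and the cuts after square pieces as odd points. Add $b_0$ at the beginning, or a large number at the end, if this is needed for the sequence to begin and end with an even point. If there are no cuts, take the chain $(b_0)$.

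By (2), only closed bars contain even points and only open bars contain odd points. By (1), a bar $[c,c')$ lies in a round piece, and so is preceded by an even number of points of the chain. Likewise a bar $(c,c']$ is preceded by an odd number of them. Thus $u(I)=0$ in all four cases.

(b) Give the brackets ``$[$'' and ``$)$'' the first color, and ``$($'' and ``$]$'' the second. The mixed pairs are now the closed and the open bars. Let $U$ be the union of the open intervals between the marks which bound the pieces of the second color, the ends of the word being counted as $\pm\infty$.

By (1), closed bars lie in $U$ and open bars do not meet $U$. By (2), a bar $[c,c')$ contains no left endpoint of a component of $U$, and a bar $(c,c']$ contains no right endpoint. For these bars all components of $I\cap U$ are therefore half-open. Thus $v(I)=0$ for every bar.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(b)}
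Let the table satisfy (i)--(iii). By (iii), we can write $P_M=\Phi_{b_0}-(1+t)\sum q_pt^p$. For a pairing of $w_p$, let $\kappa_p$ be the number of its bars of the form $[c,c')$. By \eqref{E:Q}, a barcode obtained from pairings has, in place of $P_M$, the polynomial $\Phi_{b_0}-(1+t)\sum\kappa_pt^p$. So for each $p$ we must find a pairing with $\kappa_p=q_p$.

Take the pairing and the chain of Lemma~\ref{L:tight}(a). By \eqref{E:upper}, applied to the barcode, the coefficient of $t^p$ in $(\Phi_\ba-P_M)/(1+t)$ for the given table is $q_p-\kappa_p$. Hence $\kappa_p\le q_p$ by (iii). For the pairing and the set of Lemma~\ref{L:tight}(b), formula \eqref{E:lower} shows that the coefficient of $t^p$ in $(P_M-\Psi_U)/(1+t)$ is $\kappa_p-q_p$. Hence $\kappa_p\ge q_p$ for that pairing.

It remains to see that $\kappa_p$ takes all intermediate values. Let $\tau\ne\tau'$ be pairings, and let $x$ be the first right bracket with $\tau(x)\ne\tau'(x)$. Then $\tau'(x)=\tau(x')$ for a later right bracket $x'$. Exchanging the partners of $x$ and $x'$ in $\tau$ gives a pairing which agrees with $\tau'$ up to and including $x$. The exchange alters $\kappa_p$ by at most $1$, and finitely many exchanges lead from $\tau$ to $\tau'$.

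So the table is that of a barcode. This barcode is $n$-admissible by (i), and Theorem~\ref{T:bar}(b) realizes it. \qed

\subsection{Proof of Theorem \ref{T:regular}}
The inequality $P_M\preceq\Phi_*$ follows from (iii). For the second assertion we modify $\calB_k(M,E)$. Suppose that in some degree $p$ one bar has an open right end at $c$ and another has an open left end at $c$. Replace them by two new bars. One has degree $p$, the left end of the first bar and the right end of the second. The other is $[c,c]$ of degree $p+1$. This changes neither the $L^\pm$ nor the $P_a$ with $a$ regular, and it decreases the number of open ends. After finitely many steps, $\beta^p_c\delta^p_c=0$ for all $c$ and $p$.

Form the words $w_p$ of this barcode and pair each of them as in Lemma~\ref{L:tight}(a). The new barcode still has the original $L_c^\pm$, so it is $n$-admissible and is realized by some $(M',E')$. The regular terms $P_a$ are also the original ones, and hence $P_{M'}\preceq\Phi_*$.

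Fix $p$. Lemma~\ref{L:tight}(a) provides a chain with regular odd points for which the coefficient of $t^p$ in \eqref{E:upper}, computed for $(M',E')$, vanishes. Suppose that one of its even points is a critical value $c$. By \eqref{E:Q}, $Q_{c-}-Q_c=\delta_c$ and $Q_{c+}-Q_c=\beta_c$. Since $\beta^p_c\delta^p_c=0$, we can move this point slightly to one side without changing the coefficient. So for each $p$ there is a chain of regular values for which $(\Phi_\ba-P_{M'})/(1+t)$ has no term in $t^p$. Therefore $P_{M'}=\Phi_*$. \qed

\end{document}
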